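\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\s}[1]{\textup{\textsf{#1}}}
\newcommand{\LL}{\langle L,<\rangle}
\newcommand{\twoalpha}{{}^\alpha 2}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\title{Short Proofs that Infinite-Exponent Partition\\Relations Refute Weak Choice Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Gardiner and Schilhan found infinite-exponent partition relations, on linear orders and on graphs, which are consistent with \s{ZF} but contradict the Kinna--Wagner Selection Principle \s{KWP}$_1$ or the Ordering Principle \s{O}. We give short, elementary proofs of these failures of choice. For linear orders, two explicit colourings suffice.

\section{Introduction}

\subsection{Background and motivation}

Gardiner, Schilhan and Weinert \cite[Theorems 1 and 2]{GSW} proved in \s{ZF} that, for a wide range of order types $\tau$, the relation $\LL\to(\tau)^\tau$ fails when $\LL$ is $\twoalpha$ with the lexicographic order. Gardiner and Schilhan \cite{GS} then showed that for countable $\tau$ the relation can hold on other linear orders, but only at a price. Their main result \cite[Theorems 11 and 13]{GS} says that if the \emph{set} $L$ injects into the power set of an ordinal, then $\LL\nrightarrow(\tau)^\tau$ whenever
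\begin{enumerate}
\item $\tau$ is countable and non-scattered, or
\item $\tau$ is well-orderable and scattered, and embeds $\omega\omega^*$ or $\omega^*\omega$.
\end{enumerate}
We reprove these statements in full as Theorems \ref{dense} and \ref{scattered}.

The proofs in \cite{GS} reduce to the lexicographic case and then invoke \cite{GSW}. For (1), the reduction is a four-way canonisation theorem for pairs of linear orders on $\mathbb Q$. For (2), it uses theorems of Laver and Jullien on indecomposable orders, together with several procedures for singling out an interval in each copy of $\tau$ from a suitable dense family.

None of this is needed. We never compare $<$ with the lexicographic order, and look only at the levels where points of $L\subseteq\twoalpha$ first differ. For (1), we compare two such levels, one from each end of a copy. For (2), we ask whether a certain six-point pattern occurs in any infinite condensation class, so no interval has to be singled out. Both colourings are defined on all copies, and the proofs quote nothing beyond the basic facts in \S\ref{orders}.

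Several ideas come from earlier work. A comparison of splitting levels on the left and right of a copy is used in \cite[Theorem 1]{GSW}. The colouring in \cite[Theorem 2]{GSW} also searches the infinite condensation classes for a configuration that thinning can destroy. That configuration depends on all the points of the copy, whereas ours depends on six points alone. Classifying finite sets by their splitting levels is a classical device; see \cite{LSW} for its use without Choice. Further debts are noted where they arise.

Section \ref{consistency} recalls the consistency results of \cite{GS}, for completeness. The new proofs are in Section \ref{choice}, which ends with a direct proof of the theorem of \cite{GS} concerning \s{O}.

\subsection{Partition relations}

We work in \s{ZF}. Given relational structures $A$ and $B$, a \emph{copy} of $B$ in $A$ is an induced substructure of $A$ isomorphic to $B$, and $[A]^B$ is the set of these copies. A copy $H$ is \emph{homogeneous} for a colouring $F:[A]^B\to2$ if $F$ is constant on $[H]^B$. The notation
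\[A\to(B)^B\]
means that every such colouring has a homogeneous copy. To refute it, we exhibit one $F$ for which every copy has subcopies of both colours.

\subsection{Linear orders}\label{orders}

The types of the natural numbers and the rationals are $\omega$ and $\eta$. We write $\sigma^*$ for the reverse of $\sigma$, and $\sigma\le\tau$ if $\sigma$ embeds in $\tau$. Sums denote concatenation, and
\[\omega^*\omega=\omega^*+\omega^*+\cdots,\qquad \omega\omega^*=\cdots+\omega+\omega.\]
An \emph{interval} is a convex set, and $X<Y$ means that all of $X$ lies below all of $Y$. Two points of an order are in the same \emph{condensation class} if only finitely many points lie between them. The classes are intervals, and each infinite class has type $\omega$, $\omega^*$ or $\omega^*+\omega$.

An order is \emph{scattered} if it has no densely ordered subset with at least two points. By Cantor's theorem, which needs no choice, a countable non-scattered order contains a copy of $\eta$, and hence of every countable order. If such an order is split into two sets, one of them is non-scattered: either the first set is dense in a given copy of $\eta$, or the second contains an open interval of that copy.

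For $X\subseteq\twoalpha$ with at least two points, let $\delta(X)$ be the least $\xi$ such that $x\mapsto x(\xi)$ is not constant on $X$. For smaller sets put $\delta(X)=\alpha$. We abbreviate $\delta(\{x,y\})$ to $\delta(x,y)$. The \emph{halves} of a set $X$ with at least two points are the non-empty sets
\[\{x\in X: x(\delta(X))=j\},\qquad j=0,1.\]
Passing to a subset cannot decrease $\delta$, and passing to a half strictly increases it.

\section{Consistency results}\label{consistency}

The next theorem is \cite[Theorem 3 and Proposition 5]{GS}. The argument is that of Gardiner and Schilhan, with the supports rearranged so that orders and graphs can be treated together.

\begin{thm}\label{con}
Each of the following is consistent with \s{ZF}.
\begin{enumerate}
\item Some linear order $\LL$ satisfies $\LL\to(\tau)^\tau$ for all countable $\tau$.
\item Some graph $G$ satisfies $G\to(\Gamma)^\Gamma$ for all countable graphs $\Gamma$.
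\end{enumerate}
\end{thm}

\begin{proof}
Let $U$ be the rational order in case (1) and the random graph in case (2). In \s{ZF}, every countable structure of the relevant kind embeds in $U$. Start with a model of \s{ZFCA}${}+{}$\s{CH} whose set $A$ of atoms has size $\aleph_1$. By \s{CH}, the theory of $U$ has a saturated model $S$ of size $\aleph_1$ \cite[\S4.3]{Marker}. It contains a copy of $U$. By quantifier elimination and back-and-forth, each isomorphism between countable substructures of $S$ extends to an automorphism of $S$.

Make $A$ into the ordered sum, or the disjoint union, of copies $S_0,S_1,\dots$ of $S$. Let $N$ be the permutation model given by the group $\prod_n\operatorname{Aut}(S_n)$, with finite unions of the $S_n$ as supports. Then $N$ contains the structure on $A$, and every subset of, or sequence in, a single $S_n$.

Suppose that in $N$ the structure $C$ is countable and $F:[A]^C\to2$. Choose $S_n$ disjoint from a support of $F$. Any copy of $C$ in $S_n$ can be sent to any other by an automorphism that moves only points of $S_n$, and this automorphism fixes $F$. So every copy of $C$ in $S_n$ is homogeneous, and such copies exist in $N$.

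The Jech--Sochor theorem \cite[Theorem 6.1]{Jech} provides, for each ordinal $\gamma$, a model of \s{ZF} with a set $\tilde A$ whose iterated power set $\mathcal P^\gamma(\tilde A)$ is $\in$-isomorphic to $\mathcal P^\gamma(A)^N$. Take $\gamma=\omega+\omega$. This transfers the statement that $A$ contains a copy of $U$ and satisfies $A\to(C)^C$ for each of its countable substructures $C$. The universality of $U$ completes the proof.
\end{proof}

\section{The failure of weak choice principles}\label{choice}

\begin{defn}
\s{KWP}$_1$ asserts that each set can be injected into $\mathcal P(\alpha)$ for some ordinal $\alpha$. \s{O} asserts that each set carries a linear order.
\end{defn}

In the next two theorems we use the given injection to regard $L$ as a subset of $\twoalpha$. The order $<$ on $L$ is arbitrary, and all order-theoretic terms refer to it.

\begin{thm}\label{dense}
Suppose $\LL$ is a linear order and $L$ injects into the power set of an ordinal. Then $\LL\nrightarrow(\tau)^\tau$ for every countable non-scattered $\tau$.
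\end{thm}

\begin{proof}
For $A\in[L]^\tau$, let $A^-$ be the longest initial segment of $A$, and $A^+$ the longest final segment of $A$, on which $x\mapsto x(\delta(A))$ is constant. Define
\[F(A)=1\iff\delta(A^-)<\delta(A^+).\]

Fix $H\in[L]^\tau$, and call its non-scattered subsets \emph{large}. Choose a large $Q$ for which the ordinal
\[\lambda=\sup\{\delta(Y):Y\subseteq Q\text{ is large}\}\]
is as small as possible. Every large $X\subseteq Q$ then gives the same supremum, and $X$ has a large half. Therefore
\[\delta(X)<\lambda,\text{ and for each $\xi<\lambda$ there is a large $Y\subseteq X$ with }\delta(Y)>\xi.\tag{$*$}\]

Take large sets $U<M<V$ in $Q$, and put $\xi=\delta(M)<\lambda$. By $(*)$ we may shrink $U$ and $V$, keeping them large, so that $\delta(U),\delta(V)>\xi$. Now all points of $U$ have the same restriction $u$ to $\xi+1$, and all points of $V$ have the same restriction $v$.
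\begin{itemize}
\item If $u\ne v$, let $P=\emptyset$.
\item If $u=v$, let $P=\{a\}$, where $a\in M$ satisfies $a(\xi)\neq u(\xi)$. Such a point exists because $\xi=\delta(M)$.
\end{itemize}
Cutting $\tau$ at a point of a copy of $\eta$, write $\tau=\sigma+|P|+\rho$ with $\sigma$ and $\rho$ non-scattered.

For any $B\in[U]^\sigma$ and $C\in[V]^\rho$, the set $A=B\cup P\cup C$ is a copy of $\tau$ in $H$, and $\delta(A)\le\xi$. The coordinate $\delta(A)$ is constant on $B$ and constant on $C$. In the first case these two values differ, and in the second case both differ from the value at $a$. Either way,
\[A^-=B\quad\text{and}\quad A^+=C.\]

Every large set contains copies of $\sigma$ and $\rho$, and these copies are large. So by $(*)$ we can choose $B$ first and then $C$ with $\delta(C)>\delta(B)$, giving $F(A)=1$. We can also choose $C$ first and then $B$ with $\delta(B)>\delta(C)$, giving $F(A)=0$.
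\end{proof}

\begin{thm}\label{scattered}
Suppose $\LL$ is a linear order and $L$ injects into the power set of an ordinal. Then $\LL\nrightarrow(\tau)^\tau$ for every well-orderable scattered $\tau$ that embeds $\omega\omega^*$ or $\omega^*\omega$.
\end{thm}

Say that a triple $x<y<z$ in $L$ \emph{rises} if $\delta(x,y)<\delta(y,z)$, and \emph{falls} if $\delta(x,y)>\delta(y,z)$. A \emph{peak} is a six-point set consisting of a rising triple lying entirely below a falling triple. Reversing $<$ interchanges rising and falling triples, and so preserves peaks.

Two lemmas precede the proof. The first is a version of the thinning in \cite[Lemma 9]{GSW}.

\begin{lemma}\label{thin}
Each $X\in[L]^\omega$ has an infinite subset all of whose triples rise. Each $X\in[L]^{\omega^*}$ has an infinite subset all of whose triples fall. These subsets can be defined uniformly from $X$.
\end{lemma}

\begin{proof}
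By symmetry, let $X$ have type $\omega$, and put $X_0=X$. Given an infinite $X_n\subseteq X$, let $Y$ be an infinite half of $X_n$, taking the half with value $0$ if both are infinite. Let $x_n$ be the least point of the other half, and let $X_{n+1}=\{y\in Y:y>x_n\}$, which is infinite. Then $x_0<x_1<\cdots$, the ordinals $\delta(X_n)$ strictly increase, and $\delta(x_m,x_n)=\delta(X_m)$ for $m<n$. So every triple from $\{x_n:n\in\omega\}$ rises.
\end{proof}

The second lemma replaces the theorems of Laver and Jullien. Its first step is a condensation argument in the style of Hausdorff (see \cite[Chapters 4 and 5]{Rosenstein}), and is close in content to \cite[Lemma 10]{GSW}. Its last step is the usual well-quasi-ordering argument, needed here only for ordinals.

\begin{lemma}\label{interval}
Let $H$ be a well-orderable scattered order that embeds $\omega\omega^*$ or $\omega^*\omega$. Then $H$ or its reverse has an interval $X$ of type $\omega^*$, immediately followed by an interval $J$, such that
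\begin{enumerate}
\item $J$ contains copies of $\omega$ and of $\omega^*$;
\item for every $p\in J$, the order $J$ embeds in $\{x\in J:x>p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a well-ordering of $H$, to be used whenever we choose points or finite sequences of points. Call an interval \emph{simple} if it has type $\beta+\gamma^*$ for some ordinals $\beta,\gamma$. For $x\le y$, put $x\approx y$ and $y\approx x$ if there is a finite chain $x=z_0<\dots<z_k=y$ with every $[z_j,z_{j+1}]$ simple. Subintervals of simple intervals are simple, so $\approx$ is an equivalence relation whose classes are intervals.

Suppose that every $\approx$-class has both a non-empty well-ordered final segment and a non-empty reverse well-ordered initial segment. Then no two classes are adjacent, since a point near the top of one and a point near the bottom of the next would span a simple interval. If there were more than one class, choosing a point from each would give a densely ordered subset of $H$. So $H$ is a single class, and is therefore a finite sum of well-orders and reverse well-orders. But if $\omega\omega^*$ or $\omega^*\omega$ embeds in a finite sum, it embeds in one summand, and that summand contains both $\omega$ and $\omega^*$. This is a contradiction.

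After reversing $H$ if necessary, we thus have a $\approx$-class $K$ with no non-empty well-ordered final segment. For each $x\in K$ there is then some $y>x$ in $K$ with $[x,y]$ not well-ordered. Concatenating chains that witness $x\approx y$ for successive such pairs, we get $z_0<z_1<\cdots$ such that every $[z_n,z_{n+1})$ is simple and infinitely many are not well-ordered. Write
\[[z_n,z_{n+1})=W_n+R_n,\]
where $W_n$ is the longest well-ordered initial segment. Then $W_n$ and $R_n$ have types $\beta_n$ and $\gamma_n^*$ for some ordinals $\beta_n,\gamma_n$, and infinitely many $\gamma_n$ are infinite.

In any $\omega$-sequence of ordinals, only finitely many terms exceed all sufficiently late terms, since otherwise there would be an infinite descending subsequence. So we can fix $N$, with $\gamma_N$ infinite, such that for each $n>N$ there are infinitely many $k$ with $\beta_n\le\beta_k$ and infinitely many $l$ with $\gamma_n\le\gamma_l$. Let $X$ be the final segment of $R_N$ of type $\omega^*$, and let
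\[J=\bigcup_{n>N}[z_n,z_{n+1}).\]
Then (1) holds. For (2), given $p\in J$, recursively choose integers
\[k_{N+1}<l_{N+1}<k_{N+2}<l_{N+2}<\cdots\]
with $z_{k_{N+1}}>p$, $\beta_n\le\beta_{k_n}$ and $\gamma_n\le\gamma_{l_n}$. Map each $W_n$ isomorphically onto an initial segment of $W_{k_n}$, and each $R_n$ onto a final segment of $R_{l_n}$. These maps are unique, and their union embeds $J$ into $J$ above $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scattered}]
For $A\in[L]^\tau$, define
\[F(A)=1\iff\text{some infinite condensation class of $A$ contains a peak.}\]
Fix $H\in[L]^\tau$.

\emph{A subcopy of colour $0$.} Write each infinite condensation class $K$ of $H$ as $K^-+K^+$, where $K^-$ is empty or of type $\omega^*$, and $K^+$ is empty or of type $\omega$. When $K$ has type $\omega^*+\omega$, use a fixed well-ordering of $H$ to select the cut. Thin the non-empty parts by Lemma \ref{thin}, and call the result $K'$. A rising triple in $K'$ has its last point in $K^+$, and a falling triple has its first point in $K^-$. Hence $K'$ contains no peak.

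Let $A$ be obtained from $H$ by replacing each $K$ with $K'$. The unique isomorphisms from the parts $K^\pm$ to their thinned versions, together with the identity on the finite classes, form an isomorphism $H\to A$. Isomorphisms preserve condensation classes, so the infinite classes of $A$ are exactly the sets $K'$. Thus $A\in[H]^\tau$ and $F(A)=0$.

\emph{A subcopy of colour $1$.} Since $F$ is unaffected by reversing $<$, we may assume that the intervals $X$ and $J$ of Lemma \ref{interval} occur in $H$ itself. Above any of its points, $J$ contains copies of $\omega$ and $\omega^*$. By Lemma \ref{thin} we can therefore find a rising triple in $J$, and then a falling triple in $J$ above it. Together they form a peak $P$. Let $J'\subseteq J$ be a copy of $J$ above $P$, and set
\[A=(H\setminus J)\cup P\cup J'.\]
The interval $X+J$ of $H$ has been replaced by $(X+P)+J'$, and $X+P$ has type $\omega^*+6=\omega^*$. So $A\in[H]^\tau$, and $P$ lies in an infinite condensation class of $A$. Thus $F(A)=1$.
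\end{proof}

The last step, inserting prescribed points and pushing the rest of an interval to the right, has a counterpart in the proof of \cite[Lemma 14]{GS}.

The same proofs give a little more. In Theorem \ref{scattered}, it is enough that the well-orderable type $\tau$ has a scattered \emph{interval} embedding $\omega\omega^*$ or $\omega^*\omega$, since scatteredness was used only to apply Lemma \ref{interval}. Theorem \ref{dense} holds for any $\tau\ne0$ such that $\tau+\tau\le\tau$ and $\tau$ embeds in one part of each partition of $\tau$ into two sets. For this, read ``large'' as ``containing a copy of $\tau$'', and cut $\tau$ at the middle point of a copy of $\tau+1+\tau$.

We turn to the Ordering Principle. A structure $B$ has the \emph{pigeonhole property} if every partition of $B$ into finitely many pieces has a piece isomorphic to $B$. A linear order on $B$ \emph{trivialises} an $n$-ary relation if the relation holds of all increasing $n$-tuples or of none. The following is \cite[Theorem 17]{GS}. We keep the idea, used there, of splitting a copy into a piece with a prescribed beginning and a piece with a prescribed end, but we avoid the passage to well-ordered subcopies.

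\begin{thm}\label{pigeon}
Suppose the relational structure $B$ has the pigeonhole property, and that no linear order on $B$ trivialises its relation $r$. Then $A\nrightarrow(B)^B$ for every linearly orderable structure $A$ in the same language.
\end{thm}

\begin{proof}
Fix a linear order on $A$, and let $n$ be the arity of $r$. By a \emph{tuple} we mean an increasing $n$-tuple. Its \emph{value} is $1$ if it satisfies $r$, and $0$ otherwise. Every copy of $B$ contains tuples of both values, and so has more than one point. For $X\in[A]^B$, let $f(X)$ be the value of the first $n$ points of $X$, and $g(X)$ the value of the last $n$ points, each taken to be $0$ if those points do not exist.

We claim that $f$ and $g$ are never both constant on $[X]^B$. Suppose they are, with values $s$ and $t$. Let $I$ be the set of $x\in X$ such that no tuple from $X$ of value $1-s$ lies entirely below $x$. After its greatest point, if any, is removed, $I$ contains no tuple of value $1-s$. By the pigeonhole property, $X\setminus I$ is therefore a copy of $B$, so it contains a tuple $\bar b$ of value $1-t$. By the definition of $I$, some tuple $\bar a<\bar b$ from $X$ has value $1-s$. Put
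\[Y=\bar a\cup\{x\in X\setminus\bar b:x>\min\bar b\}.\]
Then $Y$ begins with $\bar a$, and $X\setminus Y$ ends with $\bar b$. One of these two sets is a copy of $B$, so $f(Y)=1-s$ or $g(X\setminus Y)=1-t$. This contradiction proves the claim.

Now let $F(X)=g(X)$ if $f$ is constant on $[X]^B$, and $F(X)=f(X)$ otherwise. Fix $H\in[A]^B$. If $f$ is constant on $[X]^B$ for some $X\in[H]^B$, then $F$ agrees with $g$ on $[X]^B$, where $g$ is not constant. If there is no such $X$, then $F$ agrees with $f$ on $[H]^B$, where $f$ is not constant. So $H$ is not homogeneous.
\end{proof}

The random graph $R$ has the pigeonhole property, by an argument that uses no choice \cite[Proposition 3]{Cameron}. It has both edges and non-edges, so no linear order trivialises its edge relation. Theorems \ref{con}, \ref{dense}, \ref{scattered} and \ref{pigeon} now give the conclusion of \cite{GS}.

\begin{cor}
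Let $\tau$ be a countable type that embeds $\omega\omega^*$ or $\omega^*\omega$. The existence of a linear order with $\LL\to(\tau)^\tau$ is consistent with \s{ZF} and refutes \s{KWP}$_1$. The existence of a graph with $G\to(R)^R$ is consistent with \s{ZF} and refutes \s{O}.\qed
\end{cor}

\end{document}
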